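\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{|\OPT|}
\newcommand{\w}{\overline{w}}

\title{Short Proofs for Sorting and Hypergraph Orientation\\ under Uncertainty with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under explorable uncertainty, input values are given as intervals, and an algorithm pays for each value that it asks to see. Erlebach, de Lima, Megow and Schl\"oter (IJCAI 2023) determined how much untrusted predictions of these values help in sorting and in hypergraph orientation. We give short, self-contained proofs of their three main algorithmic theorems, including the full dependency on the prediction error. For sorting, a parity rule replaces their clique partition and yields a $1$-consistent and $2$-robust algorithm. For hypergraph orientation, we obtain $(1+1/\gamma)$-consistency and $\gamma$-robustness by counting the steps of a single loop. Their guarantee for the mandatory query distance follows from one weighted vertex cover. This last proof also improves the error term and works deterministically for every real $\gamma\ge 2$.
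\end{abstract}

\section{Introduction}

The model of \emph{explorable uncertainty}, which goes back to Kahan~\cite{Kahan}, asks how many uncertain input values must be revealed before a problem can be solved. \emph{Learning-augmented} algorithms~\cite{LV,PSK} receive predictions of unknown data, and should benefit from good predictions without being misled by bad ones. Erlebach, de Lima, Megow and Schl\"oter combined the two models, for minimum spanning trees in~\cite{ELMS22} and for sorting and hypergraph orientation in~\cite{ELMS23}. This paper simplifies the latter work.

An instance of \emph{hypergraph orientation under uncertainty} consists of a hypergraph $H=(V,E)$ and an open interval $I_v=(L_v,U_v)$ for every vertex $v$. The interval contains a hidden \emph{weight} $w_v$, which a \emph{query} to $v$ reveals. We must name a vertex of minimum weight in every hyperedge. A set of queries is \emph{feasible} if its answers suffice to do so. \emph{Sorting under uncertainty} is the case in which $E$ consists of all pairs of vertices with intersecting intervals. We write $\ALG$ for the set of vertices that an adaptive algorithm queries and $\OPT$ for a fixed feasible set of minimum size. The algorithm is \emph{$\rho$-competitive} if $|\ALG|\le\rho\opt$ on all instances.

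Without further information, the best deterministic competitive ratio for both problems is $2$~\cite{Kahan,HL,Bampis}. Stochastic weights were studied in~\cite{Bampis,Chaplick}. In the setting considered here, the input also contains a \emph{predicted weight} $\w_v\in I_v$ for each vertex. The competitive ratio on instances with $\w=w$ is the \emph{consistency} of an algorithm, and the ratio on all instances is its \emph{robustness}. Intermediate cases are described by three error measures, defined in Section~\ref{sec:errors}: the number $k_\#$ of wrong predictions, the hop distance $k_h$, and the mandatory query distance $k_M$.

Erlebach et al.~\cite[Theorems 3.1, 3.9 and 4.2]{ELMS23} gave deterministic algorithms with the following guarantees, where $\gamma\ge2$ is an integer parameter.
\begin{enumerate}
\item[(A)] Hypergraph orientation with at most $\min\{(1+\frac1\gamma)(\opt+k_h),\ \gamma\opt\}$ queries. For $\gamma=2$, the first term improves to $\frac32\opt+k_h$.
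\item[(B)] Hypergraph orientation with at most $\min\{(1+\frac1{\gamma-1})(\opt+k_M),\ \gamma\opt\}$ queries.
\item[(C)] Sorting in polynomial time with at most $\min\{\opt+k,\ 2\opt\}$ queries, simultaneously for all $k\in\{k_\#,k_M,k_h\}$.
\end{enumerate}
They also showed that each of these tradeoffs between the ratio at zero error and the robustness is optimal. The results first appeared in the preprint~\cite{ELMS20}, and we know of no later simplification.

\paragraph*{Main results}
We prove (A), (B) and (C) in full, starting from the definitions. We do not revisit the lower bounds or the other results of~\cite{ELMS23}.

The largest simplification concerns (C). The algorithm of~\cite{ELMS23} has to choose between minimum vertex covers. To do so, it builds a forest of arborescences, converts the forest into a clique partition, repairs the partition by a case analysis, and assigns partners to the remaining singleton cliques. We show that none of this is needed. It is enough to number the intervals of each component from left to right after a standard preprocessing, and to break ties in favor of the even positions (Theorem~\ref{thm:sort}). All four bounds in (C) then follow with the help of two evident injections.

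For (B), we replace the iterated selection of query sets by one minimum-cost vertex cover, in which vertices predicted to be necessary cost $\frac1{\gamma-1}$ and all others cost $1$. The analysis takes a few lines and gives the stronger bound $\min\{(1+\frac1{\gamma-1})\opt+k_M,\ \gamma\opt\}$ for every real $\gamma\ge2$ (Theorem~\ref{thm:man}). In~\cite{ELMS23}, non-integral values of $\gamma$ require randomization and incur a loss.

For (A), we keep the kinds of queries used in~\cite{ELMS23}, which originate in~\cite{ELMS22}, but arrange them in one loop on a fixed graph (Theorem~\ref{thm:hop}). Here the gain lies in the analysis. Two global counts replace the structural lemmas about iterations, the partition of the queries into separately charged sets, and the transfer of errors between vertices.

Several ingredients are known, and we reprove them only to be self-contained. Section~\ref{sec:prelim} is a compact form of material on witness sets and mandatory vertices from~\cite{Kahan,Bruce,Chaplick,Bampis,ELMS23}. Querying a vertex cover and then only mandatory vertices was used for sorting by Halld\'orsson and de Lima~\cite{HL} and for hypergraphs by Bampis et al.~\cite{Bampis}. The latter also discount vertices according to their probability of being mandatory, and Antoniadis et al.~\cite{AEPV} lower the costs of predicted elements in offline approximation algorithms. Our proof of (B) applies this discounting idea to the $2$-competitive argument of~\cite{HL}. Finally, the two phases of the sorting algorithm, and the fact that only paths survive the first phase, are due to~\cite{ELMS23}.

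\section{Preliminaries and error measures}

The symbols $I_v$, $L_v$ and $U_v$ always refer to the input. Once a set $Q$ has been queried, the \emph{current interval} of $v$ is $\{w_v\}$ if $v\in Q$ and $I_v$ otherwise. A vertex $m$ of a hyperedge $S$ is \emph{certified} if no point of its current interval exceeds a point of the current interval of another vertex of $S$. The set $Q$ \emph{solves} $S$ if some vertex of $S$ is certified. Thus $Q$ is feasible if and only if it solves every hyperedge. Further queries keep a hyperedge solved. We allow equal weights and ignore hyperedges of size one. A vertex is \emph{leftmost} in a set if it minimizes $L_v$ in that set.

\subsection{Preliminaries}\label{sec:prelim}

A vertex $v$ is \emph{mandatory} if every feasible set contains it, that is, if $V\setminus\{v\}$ is infeasible. Let $R\subseteq\OPT$ be the set of mandatory vertices. The set $V\setminus\{v\}$ solves a hyperedge $S\ni v$ exactly when the smallest other weight in $S$ is at most $L_v$ or at least $U_v$. Hence
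\begin{equation}\label{eq:mand}
v\in R\quad\Longleftrightarrow\quad \min_{u\in S\setminus\{v\}}w_u\in I_v\ \text{ for some hyperedge } S\ni v .
\end{equation}

\begin{definition}
An unqueried vertex $v$ is \emph{forced} if, in some hyperedge $S\ni v$, the current intervals of all other vertices are contained in $(L_v,\infty)$ and at least one of them is contained in $I_v$. A query set is \emph{closed} if it leaves no vertex forced. To \emph{close} means to query forced vertices until none is left.
\end{definition}

A forced vertex stays forced until it is queried, and it is mandatory by~\eqref{eq:mand}. In particular, closing never queries a vertex outside $\OPT$.

\begin{lemma}\label{lem:left}
Let $Q$ be closed, let $S$ be a hyperedge not solved by $Q$, and let $\ell$ be leftmost in $S\setminus Q$. Then
\begin{enumerate}
\item[(i)] $w_u\ge U_\ell$ for all $u\in S\cap Q$;
\item[(ii)] $U_u>U_\ell$ for all $u\in S\setminus\{\ell\}$;
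\item[(iii)] $I_\ell$ intersects the interval of another vertex of $S\setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a revealed weight in $S$ were at most $L_\ell$, then a lightest vertex of $S\cap Q$ would be certified. So all current intervals in $S$ lie in $(L_\ell,\infty)$. As $\ell$ is not forced, no other vertex of $S$ has its current interval inside $I_\ell$. This gives (i) and (ii). If (iii) failed, then $\ell$ would be certified.
\end{proof}

By (ii), the vertex $\ell$ is unique and does not depend on $Q$. We denote it by $\ell(S)$. All our algorithms start by closing, and $M\subseteq R$ denotes the set of vertices queried in this first step. The following graph, which is the vertex cover instance of~\cite{Bampis}, is then fixed once and for all.

\begin{definition}
The graph $G$ has vertex set $V\setminus M$. For each hyperedge $S$ not solved by $M$, it joins $\ell(S)$ to every other vertex of $S\setminus M$ whose interval intersects $I_{\ell(S)}$.
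\end{definition}

All our algorithms also end in the same way, which the next lemma describes. We write $G-Q$ for the graph $G$ with the vertices of $Q$ deleted.

\begin{lemma}\label{lem:cover}
The set $\OPT$ covers every edge of $G$. Suppose that an algorithm has queried $Q\supseteq M$, next queries a vertex cover $C$ of $G-Q$, and finally closes, thereby querying a set $F$. Then $\ALG=Q\cup C\cup F$ is feasible. If $C$ has minimum size, then
\begin{equation}\label{eq:basic}
|\ALG|\le\opt+|Q\setminus\OPT|+|F| .
\end{equation}
\end{lemma}

\begin{proof}
Consider an edge $\{\ell,u\}$ that arises from $S$, where $\ell=\ell(S)$. By Lemma~\ref{lem:left} applied to $M$, every weight in $S$ exceeds $L_\ell$. So while $\ell$ is unqueried, no other vertex of $S$ is certified. While $u$ is unqueried as well, $\ell$ is not certified either. Thus $\OPT$ contains $\ell$ or $u$.

The set $\ALG$ is closed and covers $G$. A hyperedge not solved by $\ALG$ would not be solved by $M$ either, and Lemma~\ref{lem:left}(iii) would give an uncovered edge of $G$. So $\ALG$ is feasible. Finally, $\OPT\setminus Q$ covers $G-Q$, so a minimum cover satisfies $|C|\le|\OPT\setminus Q|$. Adding $|Q|+|F|$ gives~\eqref{eq:basic}.
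\end{proof}

\subsection{Accuracy of predictions}\label{sec:errors}

We use the error measures of~\cite{ELMS23}. The first, $k_\#$, counts the vertices $v$ with $\w_v\ne w_v$.

A \emph{hop} is an ordered pair $(u,v)$ of distinct vertices such that $w_u$ and $\w_u$ lie in different parts of the partition $(-\infty,L_v]$, $I_v$, $[U_v,\infty)$ of the real line. The \emph{hop distance} $k_h$ is the number of hops. We only use that $(u,v)$ is a hop if exactly one of $w_u$ and $\w_u$ lies in $I_v$.

Let $P$ be the set of \emph{prediction mandatory} vertices, obtained from~\eqref{eq:mand} with $\w$ in place of $w$. This set can be computed before any query is made. The \emph{mandatory query distance} is $k_M=|P\setminus R|+|R\setminus P|$.

\section{Hypergraph orientation}

This section proves (A) and (B). As in~\cite{ELMS23}, both algorithms solve a vertex cover problem exactly, and we make no claim about their running time.

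\subsection{The guarantee for the hop distance}

\begin{theorem}\label{thm:hop}
For every integer $\gamma\ge2$, Algorithm~\ref{alg:hop} solves hypergraph orientation with
\[
|\ALG|\le\min\Big\{\Big(1+\frac1\gamma\Big)(\opt+k_h),\ \gamma\opt\Big\}.
\]
For $\gamma=2$, it also satisfies $|\ALG|\le\frac32\opt+k_h$.
\end{theorem}

\subsubsection*{Overview of the idea}

Call a query outside $\OPT$ \emph{wasted}. Most steps of the algorithm query a vertex that is mandatory if one particular prediction is right. Every $(\gamma-1)$-th step disposes of both endpoints of an edge of $G$. No step wastes more than one query, and $\OPT$ must pay for each of these edges, which gives robustness. If the predictions are right, only these special steps can waste a query, and one that does so queries two vertices of $\OPT$. Each wasted query is then matched by $(\gamma-2)+2=\gamma$ useful ones.

\subsubsection*{Algorithm and analysis}

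The following notion is taken from~\cite{ELMS23}.

\begin{definition}
Let $Q\supseteq M$ be closed. A vertex $u\notin Q$ \emph{enforces} $v$ if $\w_u\in I_v$ and $v$ is leftmost in $S\setminus(Q\cup\{u\})$ for some hyperedge $S\ni u$ not solved by $Q$.
\end{definition}

\begin{lemma}\label{lem:enforce}
Let $Q\supseteq M$ be closed.
\begin{enumerate}
\item[(a)] If $u$ enforces $v$, then $\{u,v\}$ is an edge of $G-Q$. If moreover $w_u\in I_v$, then querying $u$ makes $v$ forced, and in particular $v\in R$.
\item[(b)] If no vertex enforces another, then for each $v\in R\setminus Q$ there is a $u\ne v$ with $w_u\in I_v$ and $\w_u\notin I_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be as in the definition. One of $u,v$ is $\ell=\ell(S)$, and $\w_u\in I_u\cap I_v$. So $\{u,v\}$ is an edge of $G-Q$, and $L_v<U_\ell$. By Lemma~\ref{lem:left}(i) and the choice of $v$, the current intervals of $S\setminus\{u,v\}$ lie in $(L_v,\infty)$. Hence revealing $w_u\in I_v$ makes $v$ forced.

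(b) Take a hyperedge $S$ as in~\eqref{eq:mand}. Since $v\notin Q$, it is not solved by $Q$. Let $\ell=\ell(S)$. If $v=\ell$, choose $u\in S\setminus\{v\}$ with $w_u\in I_v$. Then $u\notin Q$ by Lemma~\ref{lem:left}(i), and $\w_u\notin I_v$ because $u$ does not enforce $v$.

If $v\ne\ell$, choose $u=\ell$. By~\eqref{eq:mand} and Lemma~\ref{lem:left}(ii), we have $L_v<w_\ell<U_\ell<U_v$, so $w_\ell\in I_v$. Let $y$ be leftmost in $S\setminus(Q\cup\{\ell\})$. Since $\w_\ell<U_\ell<U_y$ and $\ell$ does not enforce $y$, we get $\w_\ell\le L_y\le L_v$.
\end{proof}

\begin{algorithm}[ht]
\KwIn{Hypergraph $H$, intervals, predicted weights, integer $\gamma\ge2$}
close \tcp*{$Q$ denotes the set of vertices queried so far}
\For{$i=1,2,\dots$, as long as some vertex $u$ enforces some vertex $v$}{
  \eIf{$\gamma-1$ divides $i$ and $u$ has a neighbor $x\ne v$ in $G-Q$}{
    query $u$ and $x$, then close \tcp*{double step}
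  }{
    query $v$, then close \tcp*{single step}
  }
}
query a minimum vertex cover $C$ of $G-Q$, then close\;
\caption{Hypergraph orientation for the error measure $k_h$}
\label{alg:hop}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:hop}]
Every step queries a new vertex, so the loop ends after some number $N$ of steps. The result is feasible by Lemma~\ref{lem:cover}. Each step wastes at most one query, because closing wastes none and $\OPT$ covers the edge $\{u,x\}$ of a double step.

\medskip\noindent\textbf{Robustness.}
Let $t=\lfloor N/(\gamma-1)\rfloor$. In each of the $t$ steps whose index is divisible by $\gamma-1$, mark an edge of the current graph $G-Q$: the edge $\{u,x\}$ in a double step, and $\{u,v\}$ in a single step. In the second case, $v$ is the only neighbor of $u$. So in both cases, no edge of $G-Q$ touches the marked edge after the step.

Let $\tau$ be the minimum size of a vertex cover of $G-Q$ after the first $t(\gamma-1)$ steps. The marked edges are disjoint from each other and from all edges of that graph, so $\opt\ge t+\tau$. At most $\gamma-2$ steps follow, and by Lemma~\ref{lem:enforce}(a) none follows if $\tau=0$. Hence $N\le(\gamma-1)t+(\gamma-2)\tau$. As $|C|\le\tau$, we obtain
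\[
|\ALG\setminus\OPT|\le N+|C|\le(\gamma-1)(t+\tau)\le(\gamma-1)\opt .
\]

\medskip\noindent\textbf{Error dependency.}
Call a step \emph{right} if its vertices $u,v$ satisfy $w_u\in I_v$, and \emph{wrong} otherwise. Let $a$ be the number of wrong steps and $d$ the number of right double steps. Let $Q$ be the query set when the loop ends, and let $F$ be the set queried by the final closing.

Each wrong step gives a hop $(u,v)$ with $w_u\notin I_v$. These hops are distinct, since the step queries $u$ or $v$. By Lemma~\ref{lem:enforce}(b), each $v\in F$ gives a hop $(u,v)$ with $w_u\in I_v$. Thus $a+|F|\le k_h$. A right single step wastes no query by Lemma~\ref{lem:enforce}(a), so $|Q\setminus\OPT|\le a+d$. Now~\eqref{eq:basic} yields
\[
|\ALG|\le\opt+k_h+d .
\]
It remains to bound $d$. By Lemma~\ref{lem:enforce}(a), every right step queries its mandatory vertex $v$, directly or by closing. A right double step also queries a vertex of $\OPT\cap\{u,x\}$. Therefore
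\[
\opt\ge(N-a)+d .
\]
Since $N\ge(\gamma-1)d$ and $a\le k_h$, this gives $d\le(\opt+k_h)/\gamma$, which proves the general bound. Since $N-a\ge d$, it also gives $d\le\opt/2$, which proves the bound for $\gamma=2$.
\end{proof}

\subsection{The guarantee for the mandatory query distance}

The next theorem implies (B). Its algorithm uses the predictions only to put prices on the vertices of $G$.

\begin{theorem}\label{thm:man}
For every real $\gamma\ge2$, Algorithm~\ref{alg:man} solves hypergraph orientation with
\[
|\ALG|\le\min\Big\{\Big(1+\frac1{\gamma-1}\Big)\opt+k_M,\ \gamma\opt\Big\}.
\]
\end{theorem}

\begin{algorithm}[ht]
\KwIn{Hypergraph $H$, intervals, the set $P$, real $\gamma\ge2$}
close\;
let $\lambda=1/(\gamma-1)$, and set $c(v)=\lambda$ for $v\in P$ and $c(v)=1$ for $v\in V\setminus P$\;
query a vertex cover $C$ of $G$ that minimizes $c(C)=\sum_{v\in C}c(v)$, then close\;
\caption{Hypergraph orientation for the error measure $k_M$}
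\label{alg:man}
\end{algorithm}

\begin{proof}
By Lemma~\ref{lem:cover}, the result is feasible and $c(C)\le c(\OPT)$. Moreover, $\ALG\subseteq C\cup R$ and $R\subseteq\OPT$. As $\lambda\le1$, we have $\lambda|C|\le c(C)\le c(\OPT)\le\opt$, and hence
\[
|\ALG|\le|C|+|R|\le(\gamma-1)\opt+\opt .
\]
For the other bound, we use $|C\setminus P|\le c(C)\le c(\OPT)$ and $|P\cup R|=|R\cap P|+k_M$ to get
\[
|\ALG|\le|C\setminus P|+|P\cup R|\le c(\OPT)+|\OPT\cap P|+k_M=\opt+\lambda|\OPT\cap P|+k_M .
\]
The right-hand side is at most $(1+\lambda)\opt+k_M$.
\end{proof}

\section{Sorting under uncertainty}

From now on, $H$ is the graph that joins any two vertices with intersecting intervals. We prove (C).

\begin{theorem}\label{thm:sort}
Algorithm~\ref{alg:sort} solves sorting under uncertainty in polynomial time with
\[
|\ALG|\le\min\{\opt+k_\#,\ \opt+k_M,\ \opt+k_h,\ 2\opt\}.
\]
\end{theorem}

\subsection{An algorithm with a parity rule}

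For sorting, \eqref{eq:mand} says that $v\in R$ if and only if $I_v$ contains the weight of another vertex. Likewise, $v\in P$ if and only if $I_v$ contains the predicted weight of another vertex. An unqueried vertex is forced if and only if its interval contains the current interval of another vertex.

Consequently, $G$ is the intersection graph of the intervals of $V\setminus M$, and none of these intervals contains another. Ordering them by lower limits is thus the same as ordering them by upper limits. If $b$ lies between $a$ and $c$ in this order, then
\begin{equation}\label{eq:between}
I_a\cap I_c\ne\emptyset\quad\Longrightarrow\quad I_a\cap I_c\subseteq I_b\subseteq I_a\cup I_c .
\end{equation}
List each component of $G$ from left to right as $x_1,\dots,x_p$. Consecutive vertices are adjacent: some edge joins $\{x_1,\dots,x_i\}$ to $\{x_{i+1},\dots,x_p\}$, and by~\eqref{eq:between} a common point of its two intervals lies in $I_{x_i}\cap I_{x_{i+1}}$. This is the classical Hamiltonian path of a connected proper interval graph~\cite{Bertossi}. We call $x_i$ \emph{odd} or \emph{even} according to the parity of $i$. These labels refer to $G$ and are not changed by later queries.

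\begin{algorithm}[ht]
\KwIn{Intervals and predicted weights}
close, and label the vertices of each component of $G$ as odd or even\;
query $P\setminus M$, then close, and let $Q$ be the set of all vertices queried so far\;
\ForEach{component $T$ of $G-Q$}{
  \lIf{$T$ has fewer odd than even vertices}{query the odd vertices of $T$}
  \lElse{query the even vertices of $T$}
}
close\;
\caption{Sorting with predictions}
\label{alg:sort}
\end{algorithm}

Algorithm~\ref{alg:sort} clearly runs in polynomial time. Let $C$ be the set queried in its loop and $F$ the set queried in its last line. Note that $P\subseteq Q\subseteq P\cup R$, so $Q\setminus\OPT=P\setminus\OPT$.

\begin{lemma}\label{lem:maps}
The following statements hold.
\begin{enumerate}
\item[(a)] Every edge of $G-Q$ joins two consecutive vertices of a component of $G$, and $C$ is a minimum vertex cover of $G-Q$.
\item[(b)] There is an injection $\sigma\colon F\to C$ with $w_{\sigma(v)}\in I_v$ and $\w_{\sigma(v)}\notin I_v$ for all $v\in F$.
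\item[(c)] There is an injection $\pi\colon P\setminus\OPT\to\OPT$ with $\w_{\pi(v)}\in I_v$ and $w_{\pi(v)}\notin I_v$ for all $v\in P\setminus\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $b$ lies between the endpoints of an edge $\{a,c\}$ of $G$, then $\w_b\in I_a\cup I_c$ by~\eqref{eq:between}, so $a$ or $c$ is in $P\subseteq Q$. Hence each component $T$ of $G-Q$ is a path on which odd and even vertices alternate. The algorithm covers it with $\lfloor|T|/2\rfloor$ vertices, which is optimal.

(b) Each $v\in F$ is mandatory, so we can choose $\sigma(v)\ne v$ with $w_{\sigma(v)}\in I_v$. As $v\notin P$, we have $\w_{\sigma(v)}\notin I_v$. As $Q$ is closed, we have $\sigma(v)\notin Q$. So $\{v,\sigma(v)\}$ is an edge of $G-Q$, and $v\notin C$ implies $\sigma(v)\in C$. Since $F$ avoids the cover $C$, its intervals are pairwise disjoint, which makes $\sigma$ injective.

(c) For $v\in P\setminus\OPT$, choose $\pi(v)\ne v$ with $\w_{\pi(v)}\in I_v$. As $v\notin R$, we have $w_{\pi(v)}\notin I_v$. Since $\OPT$ contains $M$ and covers $G$, the intervals of $V\setminus\OPT$ are pairwise disjoint. Thus $\pi(v)\in\OPT$, and $\pi$ is injective.
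\end{proof}

By part (a) and Lemma~\ref{lem:cover}, the algorithm queries a feasible set and satisfies~\eqref{eq:basic}. The two lemmas below complete the proof of Theorem~\ref{thm:sort}.

\subsection{Robustness}

Because of the Hamiltonian path, $\OPT$ contains at least half of the vertices of a component of $G$, with just one possible exception. The parity rule is designed for that exception.

\begin{lemma}
Algorithm~\ref{alg:sort} makes at most $2\opt$ queries.
\end{lemma}

\begin{proof}
For a component $K=\{x_1,\dots,x_p\}$ of $G$, let $m_K$ be the number of vertices of $M$ whose predicted weight lies in an interval of $K$. Intervals of different components are disjoint, so $\sum_Km_K\le|M|$. It suffices to show
\begin{equation}\label{eq:comp}
|\ALG\cap K|\le2|\OPT\cap K|+m_K ,
\end{equation}
because summing over $K$ then gives $|\ALG|\le|M|+2|\OPT\setminus M|+|M|=2\opt$.

We may assume $|\ALG\cap K|>2|\OPT\cap K|$. Since $\OPT$ covers the path $x_1\cdots x_p$, we have $|\OPT\cap K|\ge\lfloor p/2\rfloor$. So $p$ is odd, $K\subseteq\ALG$, and $|\OPT\cap K|=(p-1)/2$. The only cover of the path of this size consists of the even vertices, so these form $\OPT\cap K$. We must show that $m_K\ge1$.

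We claim that every odd vertex of $K$ is in $P$. Suppose that an odd vertex $z$ is not. It is queried but not mandatory, so $z\in C$. By the parity rule, the component $T$ of $G-Q$ that contains $z$ has fewer odd than even vertices, and $C\cap T$ consists of the odd ones. As $T\subseteq\ALG$, all even vertices of $T$ lie in $F$. Then $\sigma$ maps them injectively to neighbors in $C$, that is, to odd vertices of $T$. This contradiction proves the claim.

Therefore $\pi$ is defined on all $(p+1)/2$ odd vertices $v$ of $K$. Each image $\pi(v)$ lies in $\OPT$, and it lies in $K\cup M$ because its interval meets $I_v$. As $\OPT\cap K$ has only $(p-1)/2$ elements, some image lies in $M$. Its predicted weight is in an interval of $K$, so $m_K\ge1$ and~\eqref{eq:comp} holds.
\end{proof}

\subsection{The error-dependent guarantees}

\begin{lemma}
Algorithm~\ref{alg:sort} makes at most $\opt+k$ queries for each $k\in\{k_M,k_h,k_\#\}$.
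\end{lemma}

\begin{proof}
We have $Q\setminus\OPT\subseteq P\setminus R$ and $F\subseteq R\setminus P$, so~\eqref{eq:basic} gives $|\ALG|\le\opt+k_M$. If $v$ lies in exactly one of $P$ and $R$, then for some $u\ne v$ the interval $I_v$ contains exactly one of $w_u$ and $\w_u$. Hence $k_M\le k_h$.

It remains to treat $k_\#$. All vertices in the images of $\pi$ and $\sigma$ have wrong predictions. If $X$ denotes the intersection of the two images, then $X\subseteq\OPT\cap C$ and
\begin{equation}\label{eq:images}
|P\setminus\OPT|+|F|\le k_\#+|X| .
\end{equation}
Consider $u=\pi(v)=\sigma(z)\in X$. Neither $u$ nor $v$ is in $M$, and their intervals share the point $\w_u$, so they lie in one component of $G$. Let $y$ be the vertex next to $u$ in the direction of $v$, where $y=v$ is possible. By~\eqref{eq:between}, we have $\w_u\in I_u\cap I_v\subseteq I_y$, so $y\in P\subseteq Q$. Lemma~\ref{lem:maps}(a) now shows that $z$ is the only neighbor of $u$ in $G-Q$. This neighbor lies in $F\subseteq\OPT\setminus(Q\cup X)$. Thus the vertex cover $\OPT\setminus Q$ of $G-Q$ remains a cover when $X$ is removed from it, and so $|C|\le|\OPT\setminus Q|-|X|$. Together with~\eqref{eq:images}, this gives
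\[
|\ALG|=|Q\cap\OPT|+|P\setminus\OPT|+|F|+|C|\le\opt+k_\# .\qedhere
\]
\end{proof}

\section{Final remarks}

All three guarantees come down to selecting a vertex cover of one fixed graph. The proof of Theorem~\ref{thm:man} uses no property of $P$, so any predicted set of vertices can take its place. Algorithm~\ref{alg:sort} also reads the predictions only through $P$, although its analysis uses that $P$ stems from predicted weights. We leave open whether, for $\gamma>2$, the factor $1+1/\gamma$ on $k_h$ in Theorem~\ref{thm:hop} can be removed, as the corresponding factor on $k_M$ was in Theorem~\ref{thm:man}.

\end{document}
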